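\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Riemann--Hilbert Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\Be}{\mathrm{Be}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

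\title{Multiplicative statistics at critical edge points of every order\\ and the full Korteweg--de Vries hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the point process at an edge of a unitary ensemble where the density vanishes like a power $2k+1/2$. For every $k$, we prove that every non-zero multiplicative statistic, with a measurable thinning function, gives a solution of the first $2k+1$ KdV equations. The last equation holds weakly in general, and classically for monotone thinning functions. This extends a theorem of Cafasso and Pinheiro for $k=1$. We then show that the solutions obtained for different $k$ are restrictions of one solution of the whole hierarchy. Finally, in the natural small-time scaling, we find the largest half-line on which they converge to their Bessel initial datum.
\end{abstract}

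\tableofcontents

\section{Introduction and statement of the results}

The local eigenvalue statistics of unitary random matrix ensembles are described by determinantal point processes; we refer to \cite{So} for the general theory. At a soft edge, the limiting density vanishes like a power $2k+1/2$, with $k\geq0$ an integer. The case $k=0$ leads to the Airy kernel and the case $k=1$ to the kernel of Claeys and Vanlessen \cite{CV07}. The kernels for general $k$ are attached to the even members of the Painlev\'e I hierarchy. Their gap probabilities were studied by Claeys, Its and Krasovsky \cite{CIK}, see also \cite{DLXYZ}, and they were recently obtained as limits of matrix models in \cite{DDL}.

Cafasso, Claeys and Ruzza \cite{CCR} proved that multiplicative statistics of the Airy process give solutions of the KdV equation. Cafasso and Pinheiro \cite{CP} proved that for $k=1$ one obtains the first three equations of the KdV hierarchy, and left general $k$ to future work. Here we treat all $k$, under a hypothesis which is also necessary, and we relate the different values of $k$ to one another.

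For $\tau=(\tau_1,\tau_3,\dots,\tau_{2n+1})\in\R^{n+1}$ let
\[
\theta(\zeta)=\theta(\zeta;\tau):=\sum_{j=0}^n\tau_{2j+1}\zeta^{j+1/2},\qquad
\cT_n:=\{\tau\in\R^{n+1}:(-1)^{n+1}\tau_{2n+1}>0\}.
\]
We write $x:=\tau_1$, and a prime always denotes $\partial_x$. For $n=2k+1$ and $\tau\in\cT_n$, the kernel of interest is
\begin{equation}\label{eq:K0}
K_0(\lambda,\mu;\tau)=\frac{\psi_0(\lambda)\psi_0'(\mu)-\psi_0'(\lambda)\psi_0(\mu)}{\lambda-\mu}.
\end{equation}
The entire function $\psi_0$ is defined by the Riemann--Hilbert problem \ref{RHP} with $\sigma=0$. It satisfies
\[
\psi_0(\lambda;\tau)=\frac{\e^{-\theta(\lambda)}}{2\sqrt\pi\,\lambda^{1/4}}\left(1+\frac{u_0(\tau)}{\lambda^{1/2}}+O(\lambda^{-1})\right),\qquad\lambda\to+\infty,
\]
for a smooth function $u_0$. When $\tau_{2n+1}=2/(2n+1)$ and $\tau_{2n-1}=0$, the kernel \eqref{eq:K0} is that of \cite{CIK}. The other points of $\cT_n$ give its images under increasing affine maps, see Lemma \ref{lem:sym}.

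Let $\xi_0>\xi_1>\cdots$ be the points of the process with kernel $K_0$. For a measurable $\sigma:\R\to[0,1]$ we study the multiplicative statistic
\begin{equation}\label{eq:Q}
Q_\sigma(\tau):=\mathbb E\Big[\prod_{j\geq0}\big(1-\sigma(\xi_j)\big)\Big].
\end{equation}

\begin{assumption}\label{ass1}
The function $\sigma$ satisfies $\displaystyle\int_{-\infty}^0\sigma(r)|r|^{n-1/2}\dd r<\infty$.
\end{assumption}

\begin{definition}
The Lenard polynomials are the differential polynomials without constant term given by
\[
\cR_1[v]=v,\qquad\partial_x\cR_{2j+3}[v]=\big(\tfrac14\partial_x^3+2v\partial_x+v'\big)\cR_{2j+1}[v].
\]
With $v=u'$, the $j$-th potential KdV equation and the $j$-th KdV equation are
\begin{equation}\label{eq:KdV}
\partial_{\tau_{2j+1}}u=\cR_{2j+1}[v],\qquad\partial_{\tau_{2j+1}}v=\partial_x\cR_{2j+1}[v].
\end{equation}
\end{definition}

If $v^{(i)}=\partial_x^iv$ is given weight $i+2$, then $\cR_{2j+1}$ is homogeneous of weight $2j+2$. In particular,
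\begin{equation}\label{eq:top}
\cR_{2j+1}[v]=4^{-j}v^{(2j)}+\big(\text{a polynomial in }v,\dots,v^{(2j-2)}\big).
\end{equation}

\begin{theorem}\label{thm1}
Let $k\geq0$, $n=2k+1$, and let $\sigma:\R\to[0,1]$ be measurable.
\begin{enumerate}
\item If Assumption \ref{ass1} holds, then $Q_\sigma>0$ on $\cT_n$. If it fails, then $Q_\sigma\equiv0$ on $\cT_n$.
\item Under Assumption \ref{ass1}, the functions
\begin{equation}\label{eq:uv}
u=u_\sigma:=u_0+\partial_x\log Q_\sigma,\qquad v=v_\sigma:=u_\sigma'
\end{equation}
and $v',\dots,v^{(2n-1)}$ exist and are continuous on $\cT_n$. The equations \eqref{eq:KdV} hold classically for $j<n$, and in the sense of distributions for $j=n$.
\item If moreover $\sigma$ is non-decreasing, then $v^{(2n)}$ and $v^{(2n+1)}$ are continuous too, and \eqref{eq:KdV} holds classically for $j=n$. Furthermore, there are solutions $\psi_\sigma(\lambda;\tau)$ of $\psi_\sigma''=(\lambda-2v)\psi_\sigma$ such that
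\begin{equation}\label{eq:string}
x+\sum_{j=1}^n(2j+1)\tau_{2j+1}\cR_{2j-1}[v]+2\int_\R\psi_\sigma(\lambda)^2\dd\sigma(\lambda)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
For $k=1$, the functions $Q_\sigma$, $u$ and $v$ are those of \cite[Theorem 1.5]{CP}. There $\sigma$ is non-decreasing and piecewise smooth, with $r^4\sigma\in L^2(\R_-)$. This implies Assumption \ref{ass1} by the Cauchy--Schwarz inequality, so Theorem \ref{thm1} contains that result. A tail $\sigma(r)=|r|^{-a}$ is now allowed for $a>7/2$ instead of $a>9/2$.

By part 1, the decay hypothesis cannot be weakened. Nor can the distributional sense be avoided in part 2: Appendix \ref{app} gives a $\sigma$ satisfying Assumption \ref{ass1} for which $v$ is not $C^{2n}$ in $x$.
\end{remark}

\begin{remark}
For $\sigma=0$, equation \eqref{eq:string} is the member of order $4k$ of the Painlev\'e I hierarchy. Its solution $v_0$ and the link with the KdV hierarchy were studied by Claeys \cite{Cl}. For $k=0$, inserting \eqref{eq:string} in the equation for $\psi_\sigma$ gives the integro-differential Painlev\'e II equation of \cite{ACQ,CCR}.
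\end{remark}

A fixed $k$ provides only finitely many times. To reach the whole hierarchy, we regard $\cT_d$ as a subset of $\R^{n+1}$ for $d\leq n$, by appending zeros. Then $Q_\sigma$ is a single function on $\cT_1\cup\cT_3\cup\cT_5\cup\cdots$, and we ask whether it is smooth when the top times vanish. This depends on the direction of approach. Let
\[
P_\tau(r):=\sum_{j=0}^n(-1)^{j+1}(2j+1)\tau_{2j+1}r^j,\qquad|\tau|_r:=\sum_{j=0}^n(2j+1)|\tau_{2j+1}|r^j .
\]

\begin{definition}\label{def:reg}
Let $n\geq1$. A compact convex set $\cA\subset\R^{n+1}\setminus\{0\}$ with non-empty interior is \emph{regular} if, for some $\delta>0$,
\begin{equation}\label{eq:reg}
P_\tau(r)\geq\delta|\tau|_r\qquad\text{for all }\tau\in\cA,\ r\geq1/\delta .
\end{equation}
It is \emph{soft} if $\delta$ can be chosen so that also $\theta(r;\tau)\geq\delta r^{1/2}|\tau|_r$ for these $\tau$ and $r$. A continuous function on $\cA$ is \emph{smooth} if it is $C^\infty$ in the interior and all its derivatives extend continuously to $\cA$.
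\end{definition}

A regular set lies in $\bigcup_{d\leq n}\cT_d$, and a soft set meets only the $\cT_d$ with $d$ odd. Both inequalities define convex sets of $\tau$. Hence the convex hull of compact subsets of finitely many $\cT_d$ is regular as soon as it has non-empty interior, and it is soft if all the $d$ are odd. A small enlargement in the $x$-direction preserves both properties. Thus $x$-derivatives at boundary points will always be ordinary derivatives.

Let $H=\mathbf 1_{(0,\infty)}$. For $\tau$ in any $\cT_d$, the Riemann--Hilbert problem \ref{RHP} with $\sigma=H$ defines a hard-edge kernel $K_H$ and a function $u_H$. We denote by $D_\sigma(\tau)$ the Fredholm determinant $\det(1-T)$ of the operator $T$ with kernel $K_H(\lambda,\mu)(\sigma-H)(\mu)$.

\begin{assumption}\label{ass2}
The function $\sigma:\R\to[0,1]$ is measurable and satisfies Assumption \ref{ass1} for every $n$.
\end{assumption}

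By Theorem \ref{thm1}, this says exactly that $Q_\sigma\neq0$ for every $k$.

\begin{theorem}\label{thm2}
Let $\sigma$ satisfy Assumption \ref{ass2}, and let $\cA\subset\R^{n+1}$.
\begin{enumerate}
\item If $\cA$ is soft, then $\log Q_\sigma$ and $u_\sigma$ are smooth on $\cA$, and \eqref{eq:KdV} holds on all of $\cA$ for $j=1,\dots,n$.
\item Suppose that $\cA$ is regular and that
\begin{equation}\label{eq:right}
\int_0^\infty(1-\sigma(\lambda))\,\e^{b\sqrt\lambda}\sup_{\tau\in\cA}\e^{-2\theta(\lambda;\tau)}\dd\lambda<\infty\qquad\text{for all }b>0 .
\end{equation}
Then $D_\sigma>0$ on $\cA$, and the conclusions of part 1 hold for $\log D_\sigma$ and $u_\sigma:=u_H+\partial_x\log D_\sigma$.
\item On each $\cT_{2k+1}$ we have $D_\sigma=Q_\sigma/Q_H$, and the two definitions of $u_\sigma$ agree.
\end{enumerate}
\end{theorem}

\begin{remark}
Every compact subset of $\cT_{2k+1}$ lies in soft sets of arbitrarily large dimension. So $v_\sigma$ is a single solution of \emph{all} the equations of the hierarchy. Its restriction to $\cT_1$ is the solution of \cite{CCR}, and its restriction to $\cT_3$ is the solution of \cite{CP}. For a different approach to KdV flows with general initial data, see \cite{Ko,KKZ}.
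\end{remark}

Our last result concerns small times. On $\cT_0=\{x<0\}$, the problem for $\sigma=H$ is the standard Bessel model problem, see for instance \cite[Section 7]{CCR}. There $u_H=-1/(8x)$ and
\[
K_H(\lambda,\mu;x)=\frac12\int_0^{|x|}y\,I_0(y\sqrt\lambda)I_0(y\sqrt\mu)\dd y .
\]
We write $D^\Be_\sigma(x)$ for the restriction of $D_\sigma$ to $\cT_0$, and set
\[
v^\Be_\sigma(x):=\frac1{8x^2}+\partial_x^2\log D^\Be_\sigma(x).
\]
This is the initial datum which \cite{CCR,CP} describe by a Riemann--Hilbert problem. Related Bessel determinants are studied in \cite{Ru}.

\begin{theorem}\label{thm3}
Let $n=2k+1$. Let $\sigma$ satisfy Assumption \ref{ass2} and $\int_0^\infty(1-\sigma(\lambda))\e^{b\sqrt\lambda}\dd\lambda<\infty$ for all $b$. Let $\tau_{2j+1}=a_j(\epsilon)\epsilon^j$ for $1\leq j\leq n$, where $a_j(\epsilon)\to a_j$ as $\epsilon\downarrow0$ and $a_n>0$. Set
\[
W(s):=\sum_{j=1}^n(-1)^{j+1}(2j+1)a_js^j,\qquad x_*:=\min_{s\geq0}W(s)\leq0 .
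\]
\begin{enumerate}
\item Uniformly for $x$ in compact subsets of $(-\infty,x_*)$,
\[
Q_\sigma/Q_H=D^\Be_\sigma(x)+O(\epsilon),\qquad v_\sigma=v^\Be_\sigma(x)+O(\epsilon).
\]
\item If $\varphi\in C_c^\infty(\R)$ is real and does not vanish identically on $(x_*,\infty)$, then
\[
\limsup_{\epsilon\downarrow0}\ \epsilon\int_\R v_\sigma\,\varphi^2\dd x<0 .
\]
In particular, the $L^1$ norm of $v_\sigma$ tends to infinity on every interval to the right of $x_*$.
\end{enumerate}
\end{theorem}

\begin{remark}
We compare these results with the third regime of \cite[Theorem 1.10]{CP}. There $n=3$ and $|\sigma-H|\leq C\e^{-c|\lambda|^3}$, which excludes the Fermi factor $1/(1+\e^{-\lambda})$ allowed in Theorem \ref{thm3}. Under that hypothesis, Theorem \ref{thm2} applies to $\cA=[x_0,x_1]\times[0,1]\times[-1,0]\times[0,1]$ with $x_0<x_1<0$. On this box it gives
\[
v_\sigma=v_\sigma^\Be(x)+O(\tau_3+|\tau_5|+\tau_7),
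\]
with no relation between the three times. The error term in \cite{CP} is at least of order $\tau_7^{1/7}$.

Theorem \ref{thm3} also shows that the region in the arXiv version of \cite{CP} must be reduced when $\tau_3<0$. That region is given by $|\tau_3|\leq M_1\tau_7^{2/7}$ and $-M_1\tau_7^{4/7}\leq\tau_5\leq-M_2\tau_7^{5/7}$. For small $\epsilon$ it contains
\[
(\tau_3,\tau_5,\tau_7)=(-7\epsilon,\,-M_2\epsilon^{15/7},\,\epsilon^3),
\]
and along this family the stated error tends to zero. But here $W(s)=7s^3-21s$ and $x_*=-14$. So the approximation of $v_\sigma$ by $v^\Be_\sigma$ cannot hold uniformly on any subinterval of $(-14,0)$.

We do not describe the profile of $v_\sigma$ for $x\geq x_*$, and we do not revisit the first two regimes of \cite{CP}.
\end{remark}

The link between determinants, Riemann--Hilbert problems and Lax matrices used below is that of \cite{IIKS,CCR,CP}. We add three ingredients: a solvability statement which is uniform when the degree of $\theta$ drops (Proposition \ref{prop:exist}), a weighted resolvent estimate (Proposition \ref{prop:trunc}), and a compactness argument based on the positivity of the kernel (Lemma \ref{lem:blow}).

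\section{The Riemann--Hilbert problem and its Lax matrices}

We call a measurable $\sigma:\R\to[0,1]$ \emph{tame} if it coincides outside a compact set with $0$ or with $H$. A regular set $\cA$ is \emph{adapted} to $\sigma$ if either it is soft, or $\sigma=H$ outside a compact set. In this section $\sigma$ is tame and $\tau$ belongs to an adapted set $\cA$.

With principal branches and $\sigma_3=\mathrm{diag}(1,-1)$, let
\[
G(\zeta):=\zeta^{-\sigma_3/4}N\e^{-\theta(\zeta)\sigma_3},\qquad N:=\frac1{\sqrt2}\begin{pmatrix}1&1\\-1&1\end{pmatrix}\e^{-\pi\ii\sigma_3/4}.
\]
For a small $\alpha>0$, let $S(\zeta)=\left(\begin{smallmatrix}1&0\\\pm1&1\end{smallmatrix}\right)$ if $\pi-\alpha<\pm\arg\zeta<\pi$, and $S(\zeta)=I$ otherwise.

\begin{problem}\label{RHP}\hfill
\begin{enumerate}
\item $\Phi=\Phi_\sigma(\zeta;\tau)$ is analytic on $\mathbb C\setminus\R$. It takes boundary values in the $L^2_{\rm loc}$ sense, and
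\[
\Phi_+(\zeta)=\Phi_-(\zeta)\begin{pmatrix}1&1-\sigma(\zeta)\\0&1\end{pmatrix},\qquad\zeta\in\R .
\]
\item As $\zeta\to\infty$, $\ \Phi(\zeta)=\big(I+O(\zeta^{-1})\big)G(\zeta)S(\zeta)$.
\end{enumerate}
\end{problem}

For $\sigma=0$ this is the problem of \cite{CIK}, with the jumps collapsed onto the real line as in \cite{CP}. The normalizations differ by a constant unipotent lower triangular left factor, which changes neither the first row nor the kernel.

\begin{proposition}\label{prop:exist}
For $\tau\in\cA$, the problem \ref{RHP} has a unique solution, which does not depend on the small $\alpha$. It has determinant $1$, its first column is entire, and it is smooth on $\cA$. Moreover,
\[
E:=\Phi(GS)^{-1}\sim I+\sum_{j\geq1}E_j(\tau)\zeta^{-j},\qquad\zeta\to\infty,
\]
uniformly in $\tau\in\cA$ and $\arg\zeta$. The $E_j$ are smooth on $\cA$, and the expansion can be differentiated in $\zeta$ and $\tau$.
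\end{proposition}

\begin{proof}
For $r\geq1$, $|\tau|_r$ is bounded below on $\cA$. So if $\alpha$ is small, $0\leq t\leq2\alpha$ and $r$ is large, \eqref{eq:reg} gives
\begin{equation}\label{eq:lens}
\re\theta(r\e^{\pm\ii(\pi-t)})=-\tfrac t2\,r^{1/2}\big(P_\tau(r)+O(t^2)|\tau|_r\big)\leq-c\,t\,r^{1/2},
\end{equation}
uniformly on $\cA$. If $\cA$ is soft, then likewise $\re\theta(r\e^{\pm\ii t})\geq c\,r^{1/2}$.

Take $R$ large, with $\sigma$ constant on each of $\pm[R/2,\infty)$. Let $E=\Phi(GS)^{-1}$ for $|\zeta|>R$, and
\begin{equation}\label{eq:disc}
E=\Phi\begin{pmatrix}1&-a\\0&1\end{pmatrix}\quad\text{for }|\zeta|<R,\qquad a(\zeta):=\frac1{2\pi\ii}\int_{-2R}^{2R}\frac{1-\sigma(\xi)}{\xi-\zeta}\dd\xi .
\end{equation}
On $\R_-$, the matrix $GS$ has the jump $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Hence the problem for $\Phi$ is equivalent to a problem $E_+=E_-J$, $E(\infty)=I$, on a contour $\Sigma$ independent of $\tau$. This contour consists of the circle $|\zeta|=R$, the rays $\arg\zeta=\pm(\pi-\alpha)$ outside it and, if $\sigma$ vanishes near $+\infty$, the ray $[R,\infty)$.

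The matrix $J$ has determinant $1$ and is analytic near each closed arc and ray. Its cyclic product at each node is $I$, because $\sigma$ is constant near $\pm R$. We have $J-I=O(\zeta^{1/2}\e^{2\theta})$ on the oblique rays and $J-I=O(\zeta^{1/2}\e^{-2\theta})$ on $[R,\infty)$. Thus $J-I$ and all its derivatives in $\zeta$ and $\tau$ are $O(\e^{-c|\zeta|^{1/2}})$, uniformly on $\cA$. For such jumps, the operator $h\mapsto h-\mathcal C_-(h(J-I))$, where $\mathcal C$ is the Cauchy transform, is Fredholm of index zero on $L^2(\Sigma)$; see \cite{Zh} and \cite[Section 5]{DKMVZ}.

We show that this operator is injective, by a vanishing lemma similar to those of \cite{CV06} and \cite[Appendix A]{CCR}. An element of its kernel gives a row vector $(f,g)$ with the jump of $\Phi$ and with $(f,g)=O(\zeta^{-1})GS$. Then $f$ is entire and, by \eqref{eq:lens},
\[
f=O(\zeta^{-3/4}\e^{-\theta}),\qquad g=O(\zeta^{-3/4}\e^{\theta}).
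\]
Hence $g(\zeta)\overline{f(\bar\zeta)}=O(\zeta^{-3/2})$, and both boundary values of this function have integral zero over $\R$. Their difference is $(1-\sigma)|f|^2$. So $f\equiv0$, and $g$ is entire.

By \eqref{eq:lens}, $g$ is bounded for $|\arg(-\zeta)|\leq\alpha$ and is $O(\e^{-c|\zeta|^{1/2}})$ on the boundary of this sector. The Phragm\'en--Lindel\"of principle, applied to $g\,\e^{c\sqrt{-\zeta}}$, gives the same decay on $\R_-$. Therefore $g(z^2)\e^{-\theta(z^2)}$ is bounded and analytic for $\re z>0$, and decays exponentially on $\ii\R$. Its logarithmic integral diverges, so it is zero.

The operator is thus invertible at every point of $\cA$. It depends smoothly on $\tau$, and so does its inverse. We obtain $E=I+\mathcal C(E_-(J-I))$, where $E_--I\in L^2(\Sigma)$ is smooth on $\cA$. The expansion follows from the decay of $J-I$. The rays can be rotated slightly without losing this decay. Hence the expansion holds up to $\Sigma$ and can be differentiated in $\zeta$, and $\Phi$ does not depend on $\alpha$. Liouville's theorem gives $\det\Phi=1$ and uniqueness.
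\end{proof}

Let $\{\mathbf a,\mathbf b\}:=a_1b_2-a_2b_1$ and $\kappa:=\e^{\pi\ii/4}/\sqrt{2\pi}$, so that $\kappa^{-2}=-2\pi\ii$. We define
\[
\bpsi_\sigma=\begin{pmatrix}\psi_\sigma\\\tilde\psi_\sigma\end{pmatrix}:=\kappa\,\Phi_\sigma\begin{pmatrix}1\\0\end{pmatrix},\qquad
K_\sigma(\lambda,\mu):=\frac{\{\bpsi_\sigma(\lambda),\bpsi_\sigma(\mu)\}}{\lambda-\mu},\qquad u_\sigma:=-(E_1)_{12},\qquad v_\sigma:=u_\sigma' .
\]
Lemma \ref{lem:IIKS} will show that this agrees with the notation of the introduction. By uniqueness, $\Phi(\zeta)=-\ii\,\overline{\Phi(\bar\zeta)}\sigma_3$, so these functions are real for real arguments. We drop the index $\sigma$ when no confusion is possible.

\begin{proposition}\label{prop:lax}
We have $\tilde\psi=\psi'+u\psi$ and $\psi''=(\zeta-2v)\psi$. For $0\leq j\leq n$, the equations \eqref{eq:KdV} hold, and $\partial_{\tau_{2j+1}}(\psi,\psi')^T=B_j(\psi,\psi')^T$ for a traceless matrix $B_j$ which is polynomial in $\zeta$ and smooth on $\cA$. The first row of this system is
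\begin{equation}\label{eq:lax}
\partial_{\tau_{2j+1}}\psi=C_j\psi'-\tfrac12C_j'\psi,\qquad C_j:=\zeta^j+\sum_{i=1}^j\cR_{2i-1}[v]\zeta^{j-i}.
\end{equation}
\end{proposition}

\begin{proof}
The jump does not depend on $\tau$, and $G'G^{-1}=\left(\begin{smallmatrix}0&1\\\zeta&0\end{smallmatrix}\right)$. By Liouville's theorem, $\Phi'\Phi^{-1}=\left(\begin{smallmatrix}-u&1\\\zeta+*&u\end{smallmatrix}\right)$, where $*$ does not depend on $\zeta$. Let $\chi=(\chi_1,\chi_2)$ be the first row of $\Phi$. Then the second row is $\chi'+u\chi$, we have $\chi_1\chi_2'-\chi_1'\chi_2=1$, and $\chi''=(\zeta-2\hat v)\chi$ for some $\hat v(\tau)$.

Put $z=\zeta^{1/2}$. On the ray $\arg\zeta=\pi/2$,
\[
\chi_1\sim G_{11}F(z),\qquad\chi_2\sim G_{12}F(-z),
\]
where $F(z)=1+u/z+\cdots$ is the asymptotic series of $E_{11}-zE_{12}$. Substitution in the equation for $\chi_1$ gives $\hat v=u'=v$.

We now use the classical generating function of the Lenard polynomials \cite{GD}. The product $\varrho:=2z\chi_1\chi_2$ has the expansion $F(z)F(-z)=1+\sum_{j\geq0}\varrho_j\zeta^{-j-1}$, and it satisfies
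\[
2\varrho\varrho''-\varrho'^2-4(\zeta-2v)\varrho^2=-4\zeta .
\]
This determines the $\varrho_j$ recursively as differential polynomials in $v$ without constant term, with $\varrho_0=v$. Its $x$-derivative gives $\zeta\varrho'=\frac14\varrho'''+2v\varrho'+v'\varrho$. Hence $\varrho_j=\cR_{2j+1}[v]$.

Let $X$ be the matrix with rows $\chi$ and $\chi'$, and let $\partial=\partial_{\tau_{2j+1}}$. Then $B_j:=(\partial X)X^{-1}$ is traceless, entire and of polynomial growth. Its $(1,2)$ entry is
\[
\chi_1\partial\chi_2-\chi_2\partial\chi_1\sim\frac{\varrho}{2z}\Big(2z^{2j+1}+\partial\log\frac{F(-z)}{F(z)}\Big)=\zeta^j\varrho-\frac{\partial u}{\zeta}+O(\zeta^{-2}).
\]
This entry is a polynomial, so it equals $C_j$. The vanishing of the coefficient of $\zeta^{-1}$ gives $\partial u=\cR_{2j+1}[v]$. Finally, differentiating the first row of $\partial X=B_jX$ in $x$ gives $(B_j)_{22}=(B_j)_{11}+C_j'$. Hence $(B_j)_{11}=-C_j'/2$.
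\end{proof}

In particular, $K_\sigma$ has the form \eqref{eq:K0}, and
\begin{equation}\label{eq:rank1}
K'(\lambda,\mu)=-\psi(\lambda)\psi(\mu).
\end{equation}

\begin{lemma}\label{lem:sym}
Let $n$ be odd and $\tau\in\cT_n$. For $c>0$ let $c\cdot\tau:=(c^{2j+1}\tau_{2j+1})_j$. For $s\in\R$ define $\tau^s$ and $\gamma(s)$ by $\theta(\zeta+s;\tau)=\theta(\zeta;\tau^s)+\gamma(s)\zeta^{-1/2}+O(\zeta^{-3/2})$. Then
\begin{align}
\psi_{\sigma(c^2\cdot)}(\zeta;c\cdot\tau)&=c^{1/2}\psi_\sigma(c^2\zeta;\tau),&u_{\sigma(c^2\cdot)}(c\cdot\tau)&=c^{-1}u_\sigma(\tau),\label{eq:scale}\\
\psi_{\sigma(\cdot+s)}(\zeta;\tau^s)&=\psi_\sigma(\zeta+s;\tau),&u_{\sigma(\cdot+s)}(\tau^s)&=u_\sigma(\tau)-\gamma(s).\label{eq:shift}
\end{align}
The corresponding kernels are $c^2K_\sigma(c^2\lambda,c^2\mu;\tau)$ and $K_\sigma(\lambda+s,\mu+s;\tau)$.
\end{lemma}

\begin{proof}
The matrices $c^{\sigma_3/2}\Phi_\sigma(c^2\zeta;\tau)$ and $\left(\begin{smallmatrix}1&0\\-\gamma(s)&1\end{smallmatrix}\right)\Phi_\sigma(\zeta+s;\tau)$ solve the transformed problems. The shift of the sectors in $S$ is harmless by \eqref{eq:lens}.
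\end{proof}

\begin{lemma}\label{lem:est}
Let $\Theta(r):=\sum_j(-1)^{j+1}\tau_{2j+1}r^{j+1/2}$. As $r\to+\infty$, uniformly on $\cA$,
\begin{gather*}
\psi(-r)=\frac{\cos(\Theta(r)-\frac\pi4)+O(r^{-1/2})}{\sqrt\pi\,r^{1/4}},\qquad\psi'(-r)=O(r^{1/4}),\qquad K(-r,-r)=\frac{P_\tau(r)}{2\pi\sqrt r}+O(r^{-1}),\\
\psi(r),\ \psi'(r)=O(r^{1/4}\e^{-\theta(r)}),\qquad K(r,r)=O(\e^{-2\theta(r)}).
\end{gather*}
\end{lemma}

\begin{proof}
We have $\bpsi=E_+\mathbf g$, where $\mathbf g$ is $\kappa$ times the first column of $(GS)_+$. Explicitly,
\[
\mathbf g(-r)=\frac1{\sqrt\pi}\begin{pmatrix}r^{-1/4}\cos(\Theta-\frac\pi4)\\r^{1/4}\sin(\Theta-\frac\pi4)\end{pmatrix},\qquad\mathbf g(r)=\frac{\e^{-\theta(r)}}{2\sqrt\pi}\begin{pmatrix}r^{-1/4}\\-r^{1/4}\end{pmatrix}.
\]
Also $K(\lambda,\lambda)=\{\partial_\lambda\mathbf g,\mathbf g\}+\{E_+^{-1}(\partial_\lambda E_+)\mathbf g,\mathbf g\}$. It remains to use $E=I+O(r^{-1})$, $\partial_\lambda E=O(r^{-2})$ and $\partial_r\Theta=P_\tau(r)/(2\sqrt r)$.
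\end{proof}

\begin{lemma}\label{lem:rep}
We have $\int_\R K(\lambda,\xi)(1-\sigma(\xi))K(\xi,\mu)\dd\xi=K(\lambda,\mu)$. Consequently $K$ is the reproducing kernel of a Hilbert space $\mathcal B_\sigma$ of entire functions, with squared norm $\int_\R|f|^2(1-\sigma)\dd\xi$.
\end{lemma}

\begin{proof}
Let $\lambda\notin\R$, $f(\xi)=K(\xi,\mu)$ and $g(\xi)=\{\bpsi(\lambda),\Phi(\xi)(0,1)^T\}$. Then $fg=O(\xi^{-1/2})$ at infinity, $g(\lambda)=\kappa$, and $g_+-g_-=\kappa^{-1}(1-\sigma)(\lambda-\xi)K(\lambda,\xi)$. Cauchy's formula for $fg$ at the point $\lambda$ is the claimed identity. It extends to real $\lambda$ by continuity. The space $\mathcal B_\sigma$ is the closed span of the functions $K(\cdot,\mu)$.
\end{proof}

In particular, $K_0$ is the kernel of an orthogonal projection, so it does define a point process \cite{So}.

\section{The Riemann--Hilbert characterization of the determinants}\label{sec:det}

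For a slowly decaying $\sigma$, the expansion of Proposition \ref{prop:exist} is not available. We therefore truncate $\sigma$ and pass to the limit in the determinants.

Fix a tame reference function $\sigma_*$ and an adapted set $\cA\subset\R^{n+1}$. In this section, $K$ and $\psi$ without index refer to $\sigma_*$. Let $\sigma:\R\to[0,1]$ be measurable, put $\nu:=\sigma-\sigma_*$, and assume that for some integer $l\geq n$ and all $b>0$,
\begin{equation}\label{eq:hyp}
\int_{-\infty}^0\sigma(\lambda)|\lambda|^{l-1/2}\dd\lambda<\infty,\qquad\int_0^\infty|\nu(\lambda)|\,\e^{b\sqrt\lambda}\sup_{\cA}\e^{-2\theta(\lambda)}\dd\lambda<\infty .
\end{equation}
The second condition is automatic if $\cA$ is soft. Indeed, $(\tau_3,\dots,\tau_{2n+1})$ does not vanish on a soft set, so $\theta(\lambda)\geq c\lambda^{3/2}$ there for large $\lambda$.

On $\mathcal H:=L^2(|\nu|\dd\lambda)$ consider the operator $Tf(\lambda):=\int K(\lambda,\mu)f(\mu)\nu(\mu)\dd\mu$. Let $\mathbf 1_m$ be the indicator function of $[-m,m]$, and set
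\[
\sigma^{[m]}:=\sigma_*+\mathbf 1_m\nu,\qquad T_m:=\mathbf 1_mT\mathbf 1_m,\qquad D:=\det(1-T),\qquad D_m:=\det(1-T_m).
\]
Each $\sigma^{[m]}$ is tame, and $\cA$ is adapted to it. In the manner of Tracy and Widom \cite{TW}, we introduce
\[
f_{2a}:=\lambda^a\psi,\qquad f_{2a+1}:=\lambda^a\psi',\qquad M^m_{pq}:=\int\mathbf 1_mf_p\;(1-T_m)^{-1}(\mathbf 1_mf_q)\;\nu\dd\lambda=M^m_{qp}.
\]

\begin{proposition}\label{prop:trunc}
The operators $T$ and $T_m$ are of trace class, and their eigenvalues are real and smaller than $1$. As $m\to\infty$, $\log D_m\to\log D$ uniformly on $\cA$. If $p+q\leq2l$, then $M^m_{pq}$ converges uniformly on $\cA$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:est} and \eqref{eq:hyp}, the function $\sup_\cA K(\lambda,\lambda)$ is integrable against $|\nu|$. So the restriction map $\iota:\mathcal B_{\sigma_*}\to\mathcal H$ is Hilbert--Schmidt, $T=\iota\iota^*\sgn\nu$ is of trace class, and $T_m\to T$ in trace norm uniformly on $\cA$.

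The non-zero eigenvalues of $T$ are those of the self-adjoint operator $A=\iota^*(\sgn\nu)\iota$. By Lemma \ref{lem:rep}, the quadratic form of $1-A$ is $\int|f|^2(1-\sigma)\dd\lambda$. It is positive for $f\neq0$, because $f$ is entire and $\sigma$ is not almost everywhere $1$. So the eigenvalues are smaller than $1$, and $D>0$. The same argument applies to $T_m$. The $D_m$ are continuous and converge uniformly to $D$, so their logarithms converge uniformly too.

The function $f_p$ need not belong to $\mathcal H$ when $p>l$, so we move part of its growth to $f_q$. Let $p\geq q$ and
\[
\omega(\lambda):=(1+|\lambda|)^\beta,\qquad\beta:=(p-q)/4\in[0,l/2].
\]
Since $f_p=O(|\lambda|^{p/2-1/4})$ at $-\infty$, both $|\omega^{-1}f_p|^2$ and $|\omega f_q|^2$ are $O(|\lambda|^{l-1/2})$ there. Thus $\omega^{-1}f_p$ and $\omega f_q$ have majorants in $\mathcal H$ which do not depend on $\tau$.

With respect to $\nu\dd\mu$, the operator $T^\omega:=\omega T\omega^{-1}$ has the kernel
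\[
K(\lambda,\mu)+\frac{\omega(\lambda)-\omega(\mu)}{(\lambda-\mu)\,\omega(\mu)}\big(f_0(\lambda)f_1(\mu)-f_1(\lambda)f_0(\mu)\big).
\]
By the mean value theorem, the fraction is bounded by
\[
C\max\{1,(1+|\lambda|)^{\beta-1}\}\leq C(1+|\lambda|)^{(l-1)/2}.
\]
The functions $(1+|\lambda|)^{(l-1)/2}f_i$, $i=0,1$, have $\tau$-independent majorants in $\mathcal H$, and $K(\lambda,\mu)^2\leq K(\lambda,\lambda)K(\mu,\mu)$. Hence the kernel of $T^\omega$ has a square-integrable majorant independent of $\tau$. It follows that $T^\omega$ is continuous on $\cA$ in Hilbert--Schmidt norm, and that $\mathbf 1_mT^\omega\mathbf 1_m\to T^\omega$ uniformly.

If $T^\omega h=h$ with $h\in\mathcal H$, then $\omega^{-1}h\in\mathcal H$ is fixed by $T$, so $h=0$. Thus $1-T^\omega$ is invertible on the compact set $\cA$, and
\[
M^m_{pq}=\int\mathbf 1_m\omega^{-1}f_p\;(1-\mathbf 1_mT^\omega\mathbf 1_m)^{-1}(\mathbf 1_m\omega f_q)\;\nu\dd\lambda
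\]
converges uniformly.
\end{proof}

\begin{corollary}\label{cor:der}
For $i\leq2l+1$, $\partial_x^i\log D_m\to\partial_x^i\log D$ uniformly on $\cA$. In particular,
\begin{equation}\label{eq:M00}
\partial_x\log D=\int\psi\,\big((1-T)^{-1}\psi\big)\,\nu\dd\lambda .
\end{equation}
If \eqref{eq:hyp} holds for every $l$, then $\log D$ is smooth on $\cA$, and all $\tau$-derivatives of $\log D_m$ converge uniformly.
\end{corollary}

\begin{proof}
By \eqref{eq:rank1} and Jacobi's formula, $\partial_x\log D_m=M^m_{00}$. We have $f_p'=f_{p+1}$ for even $p$, and $f_p'=f_{p+1}-2v_{\sigma_*}f_{p-1}$ for odd $p$. The derivative of the resolvent contributes $-M^m_{p0}M^m_{0q}$ to $\partial_xM^m_{pq}$. By induction, $\partial_x^i\log D_m$ is a polynomial in the $M^m_{pq}$ with $p+q\leq i-1$, whose coefficients are smooth and independent of $m$. This proves the first claim.

Let $\mathbf f=(f_0,f_1)^T$. Since $B_j$ is traceless,
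\[
\partial_{\tau_{2j+1}}K(\lambda,\mu)=\Big\{\frac{B_j(\lambda)-B_j(\mu)}{\lambda-\mu}\mathbf f(\lambda),\ \mathbf f(\mu)\Big\}.
\]
This is a finite combination of products $f_p(\lambda)f_q(\mu)$. Also, $\partial_{\tau_{2j+1}}f_p$ is a finite combination of the $f_q$. So every $\tau$-derivative of $\log D_m$ is a polynomial in finitely many $M^m_{pq}$, again with smooth coefficients independent of $m$.
\end{proof}

The next lemma is the construction of Its, Izergin, Korepin and Slavnov \cite{IIKS}. See \cite{CG} for its interpretation in terms of conditioned point processes.

\begin{lemma}\label{lem:IIKS}
Suppose that $\sigma$ is also tame and that $\cA$ is adapted to it. Then $\bpsi_\sigma=\bpsi+T\bpsi_\sigma$, and
\begin{gather}
u_\sigma-u_{\sigma_*}=\int\psi\,\psi_\sigma\,\nu\dd\lambda=\partial_x\log D,\label{eq:udiff}\\
K_\sigma(\lambda,\mu)-K(\lambda,\mu)=\int K(\lambda,\xi)\nu(\xi)K_\sigma(\xi,\mu)\dd\xi .\label{eq:res}
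\end{gather}
\end{lemma}

\begin{proof}
The matrix $Y=\Phi_\sigma\Phi_{\sigma_*}^{-1}$ tends to $I$ at infinity, and $Y_+-Y_-=2\pi\ii\,\nu\,\bpsi_\sigma\,(-\tilde\psi,\psi)$. Hence
\[
Y(\zeta)=I+\int\frac{\nu(\xi)\,\bpsi_\sigma(\xi)\,(-\tilde\psi(\xi),\psi(\xi))}{\xi-\zeta}\dd\xi .
\]
Applying this to $\bpsi(\zeta)$ gives $\bpsi_\sigma=\bpsi+T\bpsi_\sigma$. The coefficient of $\zeta^{-1}$ in $Y_{12}$ gives the first equality in \eqref{eq:udiff}, and \eqref{eq:M00} gives the second.

Exchanging $\sigma$ and $\sigma_*$, we also get $\int K_\sigma(\mu,\xi)\bpsi(\xi)\nu(\xi)\dd\xi=(\bpsi_\sigma-\bpsi)(\mu)$. Now multiply the right side of \eqref{eq:res} by $\lambda-\mu=(\lambda-\xi)+(\xi-\mu)$. The result is
\[
\{\bpsi(\lambda),(\bpsi_\sigma-\bpsi)(\mu)\}+\{(\bpsi_\sigma-\bpsi)(\lambda),\bpsi_\sigma(\mu)\}=(\lambda-\mu)(K_\sigma-K)(\lambda,\mu).\qedhere
\]
\end{proof}

\section{The KdV and potential KdV equations}

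\begin{proof}[Proof of Theorem \ref{thm1}]
We use Section \ref{sec:det} with $\sigma_*=0$, $l=n$, and $\cA$ a closed ball in $\cT_n$.

\emph{Part 1.} We have $Q_{\sigma^{[m]}}=D_m$ by the general theory \cite{So}, and $Q_{\sigma^{[m]}}\downarrow Q_\sigma$. Under Assumption \ref{ass1}, Proposition \ref{prop:trunc} gives $Q_\sigma=D>0$. If the assumption fails, then $\int\sigma(\lambda)K_0(\lambda,\lambda)\dd\lambda=\infty$ by Lemma \ref{lem:est}. In that case $Q_\sigma\leq D_m\leq\exp(-\operatorname{Tr}T_m)\to0$.

\emph{Part 2.} By \eqref{eq:udiff}, $u_{\sigma^{[m]}}=u_0+\partial_x\log D_m$. These functions satisfy \eqref{eq:KdV} by Proposition \ref{prop:lax}. By Corollary \ref{cor:der}, they converge uniformly to $u$, together with their first $2n$ derivatives in $x$. For $j<n$, the right sides of \eqref{eq:KdV} involve only $v,\dots,v^{(2n-1)}$, so they converge uniformly. For $j=n$, the nonlinear part of \eqref{eq:top} converges uniformly, and the linear part converges in the sense of distributions.

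\emph{Part 3.} By Lemma \ref{lem:IIKS}, for real $\lambda$,
\[
\bpsi_{\sigma^{[m]}}(\lambda)=\bpsi_0(\lambda)+\int K_0(\lambda,\mu)\big((1-T_m)^{-1}\mathbf 1_m\bpsi_0\big)(\mu)\,\sigma(\mu)\dd\mu .
\]
By Lemma \ref{lem:rep}, $\|K_0(\lambda,\cdot)\|_{\mathcal H}^2\leq K_0(\lambda,\lambda)$. Hence $\psi_{\sigma^{[m]}}$ and $\psi_{\sigma^{[m]}}'=\tilde\psi_{\sigma^{[m]}}-u_{\sigma^{[m]}}\psi_{\sigma^{[m]}}$ converge locally uniformly in $(\lambda,\tau)$. The limit $\psi_\sigma$ solves $\psi_\sigma''=(\lambda-2v)\psi_\sigma$. By Lemma \ref{lem:est},
\begin{equation}\label{eq:psibound}
\psi_\sigma^2+\psi_\sigma'^2=O(|\lambda|^{n-1/2})\ \text{ as }\lambda\to-\infty,\qquad\psi_\sigma^2+\psi_\sigma'^2=O(\e^{-\lambda})\ \text{ as }\lambda\to+\infty .
\end{equation}
These bounds are uniform on $\cA$, and they hold for $\sigma^{[m]}$ uniformly in $m$.

Apply \eqref{eq:udiff} at the point $\tau^s$ to the pair $\sigma^{[m]}(\cdot+s)$, $\sigma^{[m]}$, and use \eqref{eq:shift}. Letting $m\to\infty$, we get by dominated convergence
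\[
u(\tau)-u(\tau^s)-\gamma(s)=\int\big(\sigma(\lambda+s)-\sigma(\lambda)\big)\psi_\sigma(\lambda;\tau^s)\psi_\sigma(\lambda+s;\tau)\dd\lambda .
\]
For non-decreasing $\sigma$ and $s>0$, the right side equals
\[
\int_\R\Big(\int_{r-s}^r\psi_\sigma(\lambda;\tau^s)\psi_\sigma(\lambda+s;\tau)\dd\lambda\Big)\dd\sigma(r).
\]
Moreover, by Fubini's theorem,
\begin{equation}\label{eq:mom}
\int_{-\infty}^0|r|^{n+1/2}\dd\sigma(r)=(n+\tfrac12)\int_{-\infty}^0\sigma(r)|r|^{n-1/2}\dd r<\infty .
\end{equation}
At $s=0$ we have $\partial_s\tau^s_{2j-1}=(j+\frac12)\tau_{2j+1}$ and $\partial_s\gamma=x/2$, while $\tau^s_{2n+1}$ does not depend on $s$. By part 2, $u$ is $C^1$ in $\tau_1,\dots,\tau_{2n-1}$. Dividing by $s$ and letting $s\downarrow0$ therefore gives \eqref{eq:string}.

Next,
\[
(\psi_\sigma^2)''=2\psi_\sigma'^2+2(\lambda-2v)\psi_\sigma^2,\qquad(\psi_\sigma^2)'''=8(\lambda-2v)\psi_\sigma\psi_\sigma'-4v'\psi_\sigma^2 .
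\]
So, by \eqref{eq:psibound} and \eqref{eq:mom}, the integral in \eqref{eq:string} has three $x$-derivatives which are continuous on $\cT_n$. By \eqref{eq:top}, equation \eqref{eq:string} expresses $\tau_{2n+1}v^{(2n-2)}$ through this integral and a polynomial in $\tau$ and the $v^{(i)}$ with $i\leq2n-4$. By part 2, this polynomial also has three continuous $x$-derivatives. Hence $v^{(2n)}$ and $v^{(2n+1)}$ exist and are continuous. The right sides of \eqref{eq:KdV} for $j=n$ are then continuous, so these equations hold classically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $\sigma_*=0$ for part 1 and $\sigma_*=H$ for part 2. Then $D$ is $Q_\sigma$ or $D_\sigma$ respectively, and \eqref{eq:hyp} holds for every $l$. By Corollary \ref{cor:der} and \eqref{eq:udiff}, $\log D$ is smooth on $\cA$, and $u_{\sigma^{[m]}}\to u_\sigma$ uniformly with all derivatives. The equations \eqref{eq:KdV} pass to the limit.

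For part 3, work on a closed ball in $\cT_{2k+1}$, which is a soft set. Identity \eqref{eq:res} for the pair $H$, $0$ reads $(1-K_0H)K_H=K_0$. Therefore
\[
(1-K_0H)\big(1-K_H(\sigma-H)\big)=1-K_0\sigma .
\]
All three operators are trace class perturbations of the identity on $L^2((\sigma+H)\dd\lambda)$. Taking determinants gives $Q_HD_\sigma=Q_\sigma$. Since $u_H=u_0+\partial_x\log Q_H$ by \eqref{eq:udiff}, the two definitions of $u_\sigma$ agree.
\end{proof}

\section{The small-time asymptotic regime}

In this section we prove Theorem \ref{thm3}.

\subsection{Convergence to the left of the threshold}

Fix $x_0<x_1<x_*$. Consider the points $\tau=(x,b_1\epsilon,\dots,b_n\epsilon^n)$ with $x\in[x_0,x_1]$, $\epsilon\in[0,1]$, and $(b_j)$ in a small closed ball around $(a_j)$. With $s=\epsilon r$,
\[
\frac{P_\tau(r)}{|\tau|_r}=\frac{-x+\sum_{j\geq1}(-1)^{j+1}(2j+1)b_js^j}{|x|+\sum_{j\geq1}(2j+1)|b_j|s^j}.
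\]
The right side is continuous in $x$, $(b_j)$ and $s\in[0,\infty]$. It is positive when $(b_j)=(a_j)$, because $x<x_*$. So it is bounded below by some $\delta>0$ if the ball is small. Also $\theta(\lambda;\tau)\geq-C\sqrt\lambda$ for $\lambda>0$, since $b_n$ is positive and bounded away from zero.

Both inequalities pass to the convex hull $\cA$ of these points. Hence $\cA$ is regular and \eqref{eq:right} holds. By Theorem \ref{thm2}, $D_\sigma$ and $v_\sigma$ are Lipschitz on $\cA$. Comparing $\tau$ with $(x,0,\dots,0)\in\cT_0$ proves part 1.

\subsection{Divergence to the right of the threshold}

We first reduce the problem to $\sigma=H$.

\begin{lemma}\label{lem:red}
For each $x_0<x_*$, $\log D_\sigma$ is bounded uniformly for $x\geq x_0$ and small $\epsilon$.
\end{lemma}

\begin{proof}
The functions $\sigma_+=\max(\sigma,H)$ and $\sigma_-=\min(\sigma,H)$ satisfy the hypotheses of Theorem \ref{thm3}. By \eqref{eq:Q} and $D_\sigma=Q_\sigma/Q_H$, we have $D_{\sigma_+}\leq D_\sigma\leq D_{\sigma_-}$. For $\nu=\sigma_\pm-H$, which has constant sign, the operator $1-T$ is self-adjoint and positive. By \eqref{eq:M00}, $D_{\sigma_+}$ is therefore non-decreasing in $x$, and $D_{\sigma_-}$ is non-increasing. Thus
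\[
D_{\sigma_+}|_{x=x_0}\leq D_\sigma\leq D_{\sigma_-}|_{x=x_0}\qquad\text{for }x\geq x_0 .
\]
By part 1, both bounds have finite positive limits as $\epsilon\downarrow0$.
\end{proof}

From now on $\psi$, $u$, $v$ and $K$ refer to $\sigma=H$, which is invariant under dilations. Differentiate \eqref{eq:scale} at $c=1$ and use Proposition \ref{prop:lax}. The second identity gives $u+\sum_{j\geq0}(2j+1)\tau_{2j+1}\cR_{2j+1}[v]=0$, and hence
\begin{equation}\label{eq:ode}
2v+xv'+\sum_{j=1}^n(2j+1)\tau_{2j+1}\partial_x\cR_{2j+1}[v]=0 .
\end{equation}
The first gives $2\zeta\partial_\zeta\psi=\Gamma\psi'-\frac12\Gamma'\psi$, where $\Gamma:=x+\sum_{j\geq1}(2j+1)\tau_{2j+1}C_j$. Since $K(\zeta,\zeta)=\psi'\partial_\zeta\psi-\psi\,\partial_\zeta\psi'$, we obtain
\begin{equation}\label{eq:quad}
2\zeta K(\zeta,\zeta)=\Gamma\psi'^2-\Gamma'\psi\psi'+\big(\tfrac12\Gamma''-(\zeta-2v)\Gamma\big)\psi^2 .
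\end{equation}

We also need that $\psi(0)\neq0$. The product $\Phi_{11}\Phi_{12}$ is $O(\zeta^{-1/2})$ at infinity, and its only jump is $-2\pi\ii\,\psi^2$ on $\R_-$. Hence
\[
\Phi_{11}(\zeta)\Phi_{12}(\zeta)=\int_{-\infty}^0\frac{\psi(\xi)^2}{\zeta-\xi}\dd\xi .
\]
As $\zeta\downarrow0$, the right side is positive and increases. If $\psi(0)$ were zero, the left side would be $O(\zeta\log\zeta)$ by \eqref{eq:disc}, which is impossible. We can thus define the Miura variable $w:=\psi'(0)/\psi(0)$. It is real and smooth for all $x\in\R$, and
\begin{equation}\label{eq:miura}
-2v=w'+w^2 .
\end{equation}

\begin{lemma}\label{lem:blow}
If $x_*<x_1<x_2$, then $\displaystyle\liminf_{\epsilon\downarrow0}\ \epsilon\int_{x_1}^{x_2}w^2\dd x>0$.
\end{lemma}

\begin{proof}
Suppose that $\epsilon\int_{x_1}^{x_2}w^2\dd x\to0$ along a sequence $\epsilon\downarrow0$. Put
\[
\eta:=1+\frac2{x_2-x_1}\int_{x_1}^{x_2}w^2\dd x=o(\epsilon^{-1}).
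\]
Let $y=y(\epsilon)$ maximize $\int_{x_1}^yw^2\dd x-\eta(y-x_1)$ on $[x_1,x_2]$. The maximum is non-negative, so $y$ lies in the left half of the interval. By maximality,
\begin{equation}\label{eq:max}
\int_y^{y+h}w^2\dd x\leq\eta h\qquad\text{for }0\leq h\leq(x_2-x_1)/2 .
\end{equation}

We claim that
\begin{equation}\label{eq:jet}
v^{(i)}(y)=o(\epsilon^{-1-i/2}),\qquad0\leq i\leq2n .
\end{equation}
Let $\ell$ be the largest of $\epsilon^{-1/2}$ and the numbers $|v^{(i)}(y)|^{1/(i+2)}$, $0\leq i\leq2n$. Put $V(t):=\ell^{-2}v(y+t/\ell)$ and $\beta:=\epsilon\ell^2\geq1$. By homogeneity, \eqref{eq:ode} becomes
\[
\beta^{-n}\big(2\ell^{-1}V+(y+t/\ell)\,\partial_tV\big)+\sum_{j=1}^n(2j+1)a_j(\epsilon)\beta^{j-n}\,\partial_t\cR_{2j+1}[V]=0 .
\]
This is a polynomial differential equation of order $2n+1$ with bounded coefficients. The coefficient of $\partial_t^{2n+1}V$ tends to $(2n+1)4^{-n}a_n\neq0$, and the initial values satisfy $|\partial_t^iV(0)|\leq1$ for $i\leq2n$. Hence $V$ is bounded in $C^{2n+1}[0,t_0]$, for some $t_0>0$ independent of $\epsilon$.

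On the other hand, \eqref{eq:miura} gives $-2V=\partial_t\hat w+\hat w^2$ with $\hat w(t)=\ell^{-1}w(y+t/\ell)$. By \eqref{eq:max},
\[
\int_0^{t_0}\hat w^2\dd t\leq\eta\,t_0\,\ell^{-2}\leq\eta\,t_0\,\epsilon\to0 .
\]
So $V\to0$ in the sense of distributions on $(0,t_0)$. By the Arzel\`a--Ascoli theorem, $V\to0$ in $C^{2n}[0,t_0]$. This means that $v^{(i)}(y)=o(\ell^{i+2})$ for $i\leq2n$. By the definition of $\ell$, it forces $\ell=\epsilon^{-1/2}$ eventually, and \eqref{eq:jet} follows.

Since $x_1>x_*$, there is an $s>0$ with $W(s)<x_1$. We evaluate \eqref{eq:quad} at $x=y$ and $\zeta=-r$, where $r=s/\epsilon$. By \eqref{eq:jet}, \eqref{eq:lax} and the homogeneity of the Lenard polynomials,
\[
\Gamma=y-W(s)+o(1),\qquad\Gamma'=o(r^{1/2}),\qquad\Gamma''=o(r),\qquad v=o(r).
\]
Therefore
\[
-2rK(-r,-r)=\big(y-W(s)+o(1)\big)\big(\psi'(-r)^2+r\,\psi(-r)^2\big).
\]
We have $y-W(s)\geq x_1-W(s)>0$. Also $\psi$ and $\psi'$ have no common zero, since $\det\Phi=1$. So the right side is eventually positive. This contradicts $K(-r,-r)\geq0$, which holds by Lemma \ref{lem:rep}.
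\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}, part 2]
Choose $x_0<x_*$ to the left of the support of $\varphi$. By Lemma \ref{lem:red},
\[
\int(v_\sigma-v_H)\varphi^2\dd x=\int(\varphi^2)''\log D_\sigma\dd x=O(1).
\]
By \eqref{eq:miura},
\[
-2\int v_H\varphi^2\dd x=\int\big(w^2\varphi^2-2w\varphi\varphi'\big)\dd x\geq\frac12\int w^2\varphi^2\dd x-2\int\varphi'^2\dd x .
\]
It remains to apply Lemma \ref{lem:blow} on an interval $[x_1,x_2]\subset(x_*,\infty)$ where $\varphi$ has no zero.
\end{proof}

\appendix

\section{A multiplicative statistic with limited regularity}\label{app}

\begin{proposition}
Let $n$ be odd, and fix $\tau_3,\dots,\tau_{2n+1}$ with $\tau_{2n+1}>0$. There is an indicator function $\sigma$ satisfying Assumption \ref{ass1} for which $x\mapsto v_\sigma$ is not of class $C^{2n}$.
\end{proposition}

\begin{proof}
We take for $\sigma$ the indicator function of $\bigcup_{m\geq1}I_m$, where $I_m=[-r_m-r_m^{1/4-n},-r_m]$. Here $r_0=3$, and the numbers $r_m\geq2r_{m-1}$ are chosen below. Assumption \ref{ass1} holds because $\sum_mr_m^{-1/4}<\infty$.

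Let $U_m$ be the function $u$ attached to the indicator of $I_1\cup\dots\cup I_m$, with $U_0=u_0$. Suppose that $r_1,\dots,r_{m-1}$ are fixed. Apply Lemma \ref{lem:IIKS} with $\sigma_*$ the indicator of $I_1\cup\dots\cup I_{m-1}$ and with $\nu=\mathbf 1_{I_m}$. By Lemma \ref{lem:est}, both $\operatorname{Tr}T$ and the variation of $\Theta$ on $-I_m$ are $O(r_m^{-1/4})$. Hence \eqref{eq:M00} gives, as $r_m\to\infty$ and uniformly for $x\in[0,2]$,
\[
U_m-U_{m-1}=\frac{r_m^{-n-1/4}}{2\pi}\big(1+\sin2\Theta(r_m)+o(1)\big).
\]

Let $\Delta_m$ be the forward difference in $x$ of order $2n+1$ and step $d_m=\pi/(2\sqrt{r_m})$. A shift of $x$ by $d_m$ changes the sign of $\sin2\Theta(r_m)$. So $\sup_{[0,1]}|\Delta_m(U_m-U_{m-1})|\geq c\,r_m^{-n-1/4}$ for large $r_m$. On the other hand, $U_{m-1}$ is smooth, so $\Delta_mU_{m-1}=O(d_m^{2n+1})=O(r_m^{-n-1/2})$. We can therefore choose $r_m$ so large that
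\[
\sup_{[0,1]}|\Delta_mU_m|\geq m\,d_m^{2n+1},\qquad\sup_{[0,2]}|U_m-U_{m-1}|\leq2^{-m}d_{m-1}^{2n+1}.
\]
By Corollary \ref{cor:der}, $U_m\to u_\sigma$. Thus $|u_\sigma-U_m|\leq d_m^{2n+1}$ on $[0,2]$, and
\[
\sup_{[0,1]}|\Delta_mu_\sigma|\geq(m-2^{2n+1})\,d_m^{2n+1}\qquad\text{for all }m .
\]
So $u_\sigma$ is not $C^{2n+1}$ in $x$, and $v_\sigma$ is not $C^{2n}$.
\end{proof}

\end{document}
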